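# Power-Law Saturation of Number Entropy in an ℓ-bit Model of Many-Body Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the number entropy in the random circuit ℓ-bit model, where simulations have suggested growth as $\ln\ln t$. At every circuit depth and mixing strength, we prove that the averaged entropy lies below a finite limit by an amount of exact order $t^{-2\xi s}+e^{-sL}$. Here $L$ is the system size, $\xi$ the interaction length, and $s$ the second Rényi participation entropy density of the initial state. The quasiparticle width obeys the same law. We also prove two-sided bounds for ℓ-bits with untruncated exponential tails, and obtain the full crossover function at weak mixing.

---

In the ℓ-bit description of many-body localization, the Hamiltonian is a function of commuting quasilocal spins [1,2]. Their interactions produce logarithmic entanglement growth [3] while particles stay in place. Simulations of disordered chains nevertheless show a number entropy that grows roughly as $\ln\ln t$, and this has been read as slow transport [4,5]. Luitz and Bar Lev argued against that reading, using the entropy of the time-averaged number distribution as an upper bound [6]. Ghosh and Žnidarič attributed the growth to rare resonances and predicted power-law saturation [7].

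Aceituno Chávez, Artiaco, Klein Kvorning, Herviou, and Bardarson then found similar growth in a random circuit model that is localized by construction [8]. Their data for $L\le28$ favored $\ln\ln t$ over a power law, without excluding other forms. They left open how the saturation value depends on $L$. Faulend, Buljan, and Štrkalj have since related the growth to beats that reduce the amplitude of local oscillations, using a four-level model with fitted parameters for random chains [9].

Two general results are also relevant. Serbyn, Papić, and Abanin argued from a random-phase assumption that fluctuations of local observables decay as a power of time, with an exponent set by the second diagonal Rényi entropy [10]. Meier *et al.* bounded time-averaged deviations of observable entropies from above in terms of the effective dimension [11]. Neither result fixes the rate for the number entropy, which is a singular nonlinear function of nonlocal probabilities.

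Here we prove matching upper and lower bounds for the model of Ref. [8], jointly in time and system size. They show that the growth continues indefinitely in the infinite chain, but as a power-law approach to a finite value. The exponent is the one that the heuristic of Ref. [10] suggests for squared fluctuations, and the limit is the upper bound of Ref. [6].

*Number entropy*—We consider qubits on $\Lambda=\{-L/2+1,\dots,L/2\}$, with $L$ divisible by four, and the half chain $A=\{i\le0\}$. The initial state $|\psi_0\rangle$ has a definite occupation on each site, with $N_0$ particles in $A$. Let $p_q(t)$ be the probability that the particle number $N_A$ equals $N_0+q$ at time $t$. The number entropy is

$$S_{\rm N}(t)=S(p(t)),\qquad S(p)=-\sum_qp_q\ln p_q .$$

We write $\pi$ and $S_{\rm N}^\infty$ for the infinite-time averages of $p(t)$ and $S_{\rm N}(t)$. Following Ref. [8], the quasiparticle width $\sigma_x^2$ is the quantum variance of the position $x$ of the $N_0$th particle from the left.

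*Model*—The state evolves as $|\psi(t)\rangle=Ue^{-iH't}U^\dagger|\psi_0\rangle$, where

$$H'=\sum_ih_i\sigma_i^z+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z+\sum_iJ_{i,i+1,i+2}\,\sigma_i^z\sigma_{i+1}^z\sigma_{i+2}^z .\tag{1}$$

The coefficients are independent centered Gaussians with standard deviations $1$, $e^{-|i-j|/\xi}$, and $e^{-2/\xi}$, respectively. The unitary $U$ conserves particle number and is independent of the $J$'s.

In the *circuit ensemble* of Ref. [8], $U$ is a brickwork circuit with $d_u$ gates per bond, hence $D=2d_u$ layers. A gate on bond $(i,i+1)$ is $e^{-ifw_iM}$, with mixing factor $f$, weight $w_i=e^{-2|h_i-h_{i+1}|}$, and

$$M=\tfrac12\left(m_1\sigma_i^z+m_2\sigma_{i+1}^z+\lambda m_3\sigma_i^z\sigma_{i+1}^z\right)+\omega\,\sigma_i^+\sigma_{i+1}^-+\omega^*\sigma_i^-\sigma_{i+1}^+ .\tag{2}$$

For each gate, $m_1,m_2,m_3,\operatorname{Re}\omega,\operatorname{Im}\omega$ are independent standard Gaussians. We take $\sigma^+=|1\rangle\langle0|$; another normalization changes only the numerical constant in Eq. (9). The initial state is the Néel state with even sites occupied. The other Néel state is equivalent under a global spin flip.

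An overline denotes the full disorder average, and $\mathbb E_J$ the average over the $J$'s alone.

The initial state enters the exponent through its distribution over ℓ-bit configurations $z\in\{\pm1\}^\Lambda$. Set $|\phi\rangle=U^\dagger|\psi_0\rangle$ and $P(z)=|\langle z|\phi\rangle|^2$, and let $P_X$ be the marginal on a set of sites $X$. The collision probability

$$\mathcal C(X)=\sum_{z_X}P_X(z_X)^2$$

is the probability that two independent measurements of the ℓ-bits agree on $X$. For the circuit ensemble on the infinite chain, define

$$s=-\lim_{n\to\infty}\frac1n\ln\overline{\mathcal C(\{1,\dots,n\})},\qquad\alpha=2\xi s.\tag{3}$$

*Analytical results*—We write $a\asymp b$ when $a/b$ lies between two positive constants independent of $t$ and $L$. Complete proofs are in the Supplemental Material.

**Theorem 1.** *Consider the circuit ensemble with any $f>0$, $d_u\ge1$, $\xi>0$, and real $\lambda$. The limit (3) exists and $0<s\le\ln2$. The finite constant $S_*=\overline{S(\pi)}$ is independent of $L$ for $L\ge4D$. There are $t_0$ and $L_0$ such that, for all $t\ge t_0$ and $L\ge L_0$,*

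$$S_*-\overline{S_{\rm N}}(t)\;\asymp\;t^{-\alpha}+e^{-sL}.\tag{4}$$

*Likewise, $\sigma_*^2-\overline{\sigma_x^2}(t)\asymp t^{-\alpha}+e^{-sL}$ for a finite constant $\sigma_*^2$.*

Averaging Eq. (4) over time answers the question about saturation values:

$$S_*-\overline{S_{\rm N}^\infty}\;\asymp\;e^{-sL}.\tag{5}$$

The exponent in time is thus $2\xi$ times the convergence rate in size. The two terms in Eq. (4) cross at $t=e^{L/2\xi}$, which is the saturation time seen in Ref. [8] for both observables.

Theorem 1 follows from a statement about each individual $U$, which also covers transformations of infinite depth. Let $W_g=\{1-g,\dots,g\}\cap\Lambda$, with $W_0=\emptyset$, and put

$$r=\min\{L/2,\lfloor\xi\ln t\rfloor\},\qquad\mathcal C_t=\mathcal C(W_r).$$

Thus $\mathcal C_t$ is the collision probability inside the logarithmic light cone of the cut.

To quantify the tails of the ℓ-bits, let $\mathcal T_Y$ be the normalized partial trace over the complement of $Y$. Let $X^{+g}$ be the set of sites within distance $g$ of $X$. We denote by $\varepsilon(g)$ the smallest number such that

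$$\|O'-\mathcal T_{X^{+g}}O'\|\le\varepsilon(g)\|O\|,\qquad O'\in\{UOU^\dagger,\,U^\dagger OU\},\tag{6}$$

for all intervals $X$ and all operators $O$ supported on $X$.

**Theorem 2.** *Fix a number-conserving $U$, arbitrary fields $h_i$, and any initial occupation pattern. Let $\delta(t)=S(\pi)-\mathbb E_JS_{\rm N}(t)$ and $\mu=1-\pi_0$.*

*(a) If $U$ is a nearest-neighbor circuit with $D$ layers and $r\ge D+3$, then*

$$c\,\mu^2\,\mathcal C_t-Ce^{-ct}\;\le\;\delta(t)\;\le\;C\,\mathcal C_t,\tag{7}$$

*where $c,C>0$ depend only on $D$ and $\xi$.*

*(b) If $\varepsilon(g)\le Ke^{-g/\zeta}$ and $\mu\ge\mu_0>0$, then for $r\ge r_0$*

$$c\,\mathcal C_t^{\,1+3\zeta}\;\le\;\delta(t)\;\le\;C\,\mathcal C_t^{\,1/\gamma},\qquad\gamma=1+48\zeta(1+6\zeta),\tag{8}$$

*where $c,C,r_0>0$ depend only on $K,\zeta,\xi,\mu_0$.*

If $-\ln\mathcal C(W_r)$ is of order $r$, Eq. (8) places the deficit between two powers of time until $t\sim e^{L/2\xi}$, for any tail length $\zeta$. Both exponents in Eq. (8) tend to one as $\zeta\to0$.

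For example, let $U$ be generated in finite time by a nearest-neighbor Hamiltonian with bounded terms. The Lieb–Robinson bound [12] then makes every $\zeta>0$ admissible, so $\delta=\mathcal C_t^{1+o(1)}$ as $\mathcal C_t\to0$. The exact exponent therefore does not rely on the strict range of a circuit.

The proof also identifies the source of the growth. The mean distribution $\mathbb E_Jp(t)$ reaches $\pi$ at least exponentially fast, uniformly in $L$ (Lemma 2). After that, $\delta(t)$ is the mean relative entropy of $p(t)$ with respect to its average. The slow growth comes entirely from the damping of these fluctuations.

At weak mixing we can follow the damping from beginning to end.

**Theorem 3.** *In the circuit ensemble, fix $d_u,\xi,\lambda$ and let $f\to0$. Then*

$$s=4e^{16}\operatorname{erfc}(4)\,d_uf^2+O(f^3),\tag{9}$$

*and, uniformly in $L\ge4D$ and $t\ge\ln(1/f)$,*

$$S_*-\overline{S_{\rm N}}(t)=s\left[\Phi\big(\max\{t^{-\alpha},e^{-sL}\}\big)+o(1)\right],\tag{10}$$

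*where*

$$\Phi(u)=1-\sqrt{1-u}+\ln\frac{1+\sqrt{1-u}}2 .$$

The numerical factor in Eq. (9) is about $0.55$. Since $\Phi(1)=1-\ln2$, the total slow growth is $(1-\ln2)s$ to leading order. The tail $\Phi(u)\simeq u/4$ matches the power law of Theorem 1.

*Discussion*—The law $\ln\ln t$ cannot hold asymptotically in this model, and the saturation values converge exponentially in $L$. Equation (10) suggests why a pure power law fitted poorly in Ref. [8]. The fitted quantity was $\overline{S_{\rm N}^\infty}-\overline{S_{\rm N}}(t)$ at finite $L$. At weak mixing and before saturation, its leading term is $s[\Phi(t^{-\alpha})-\Phi(e^{-sL})]$, which vanishes at a finite time. The power law appears when the entropy is subtracted from $S_*$ instead.

Our constants deteriorate with the circuit depth. The simulations of Ref. [8] used $d_u=16$, $f=0.2$, and $L\le28$, which is outside the regime we control, so we claim no quantitative fit to those data.

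We also make no claim that a given microscopic chain has ℓ-bits. Equations (3)–(5) do suggest a test of that description: one static quantity should control the convergence of the number entropy in both time and size.

---

# Supplemental Material

## S1. Quasilocality of the transferred charge

In Secs. S1–S3, $U$ and the fields are fixed, $t\ge1$, and $\varepsilon(g)\le Ke^{-g/\zeta}$. A circuit with $D$ layers has $\varepsilon(g)=0$ for $g\ge D$, so it satisfies this with $\zeta=1$ and $K=2e^D$. Constants $c,C>0$ may change from line to line. They depend only on $K,\zeta,\xi$ unless stated otherwise. For an operator $O$ we write $\langle O\rangle=\langle\phi|O|\phi\rangle$.

For a function $F$ of configurations, $F_X$ is obtained by summing over the variables outside $X$. For $X\subset Y$,

$$\|F_X\|_2^2\le2^{|Y\setminus X|}\|F_Y\|_2^2,\qquad\text{and}\qquad\|F_Y\|_2\le\|F_X\|_2\ \text{ if }F\ge0.\tag{S1}$$

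In particular, $\mathcal C(Y)\le\mathcal C(X)\le2^{|Y\setminus X|}\mathcal C(Y)$, and

$$\mathcal C_t\ge4^{-r}\ge t^{-2\xi\ln2}.\tag{S2}$$

We have $p_q(t)=\langle e^{iH't}Q_qe^{-iH't}\rangle$, where the projectors $Q_q$ are

$$Q_q=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta(N_A-N_0-q)}V_\theta,\qquad V_\theta=e^{-i\theta N_A}U^\dagger e^{i\theta N_A}U.\tag{S3}$$

Because the initial charge is definite,

$$\langle\phi|e^{i\theta(N_A-N_0)}=\langle\phi|V_\theta^\dagger.\tag{S4}$$

As in the theory of charge transport by quasilocal unitaries [13], $V_\theta$ is localized at the cut. Indeed, it is within $\varepsilon(g)$ of $\mathcal T_{A^{+g}}V_\theta$. Number conservation gives $V_\theta=e^{i\theta N_{\bar A}}U^\dagger e^{-i\theta N_{\bar A}}U$ for the other half $\bar A$, so it is also within $\varepsilon(g)$ of $\mathcal T_{\bar A^{+g}}V_\theta$. The two partial traces compose to $\mathcal T_{W_g}$, whence

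$$\|V_\theta-\hat V_\theta\|\le2\varepsilon(g),\qquad\hat V_\theta=\mathcal T_{W_g}V_\theta.\tag{S5}$$

Let $\Delta_g$ erase all matrix elements between configurations that differ outside $W_g$. It is an average of conjugations by products of $\sigma^z$'s. Therefore

$$p_q^g(t)=\langle e^{iH't}\Delta_g(Q_q)e^{-iH't}\rangle$$

is a probability distribution.

On any interval of at least three sites, the nearest-neighbor and three-site monomials of Eq. (1) generate every $\sigma_k^z$ under multiplication. Any two configurations $z\ne z'$ thus differ in one of these monomials. Writing $E(z)$ for the eigenvalues of $H'$, we conclude that the spectrum is almost surely nondegenerate, that $p^0=\pi$, and that

$$\big|\mathbb E_Je^{it[E(z)-E(z')]}\big|\le e^{-ct^2}\qquad(z\ne z').\tag{S6}$$

**Lemma 1.** *Let $g\ge1$ and $g_0\ge0$.*

*(a) $|p_q(t)-p_q^g(t)|\le4\varepsilon(g)$.*

*(b) The $q$th entries of $p(t)$, $p^g(t)$, $\pi$, and $\mathbb E_Jp(t)$ are at most $C/(1+q^2)$, and their entropies are at most $C$. If two of these distributions differ by at most $\tau$ in every entry, their entropies differ by at most $C\tau^{1/4}$.*

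*(c) Let $T\subset\Lambda\setminus W_{3g}$, and let $\Pi(z_T)$ project on the configuration $z_T$. Then*

$$\sum_{z_T}\big|\langle\Pi(z_T)\Delta_{g_0}(Q_q)\rangle-p_q^{g_0}(0)P_T(z_T)\big|\le C\varepsilon(g).$$

*Proof.* (a) The map $\Delta_g$ is a contraction, fixes $\hat V_\theta$, and commutes with multiplication by diagonal operators. Apply Eqs. (S3) and (S5).

(b) Write $\tilde O=U^\dagger OU$. Number conservation gives

$$\tilde N_A-N_A=(\tilde N_A-\mathcal T_A\tilde N_A)-\mathcal T_A(\tilde N_{\bar A}-\mathcal T_{\bar A}\tilde N_{\bar A}).$$

Applying Eq. (6) to each site occupation bounds the norm of the right side by $4\sum_{j\ge0}\varepsilon(j)\le C$. Since $(\tilde N_A-N_0)\phi=0$, every diagonal unitary $Z$ satisfies

$$\|(\tilde N_A-N_0)Z\phi\|=\|[\tilde N_A-N_A,Z]\phi\|\le C.$$

Each listed distribution is a mixture of distributions $\|Q_qZ\phi\|^2$, so its second moment is bounded. This bounds the entries and the entropy. Finally,

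$$|x\ln x-y\ln y|\le C(1+x+y)|x-y|^{3/4}\qquad(x,y\ge0),\tag{S7}$$

and $\sum_q\min\{\tau,C/(1+q^2)\}^{3/4}\le C\tau^{1/4}$.

(c) By duality, it suffices to bound the covariance of $\Delta_{g_0}(Q_q)$ with any diagonal $B$ supported on $T$ with $\|B\|\le1$. By Eq. (S4),

$$\langle B\,\Delta_{g_0}(Q_q)\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta q}\,\langle V_\theta^\dagger B\,\Delta_{g_0}(V_\theta)\rangle.$$

Up to $4\varepsilon(g)$, the last expectation is $\langle BO\rangle$, where $O=\hat V_\theta^\dagger\Delta_{g_0}(\hat V_\theta)$ is supported on $W_g$. The same holds with $B=1$.

The operator $UOU^\dagger$ is within $\varepsilon(g)$ of an operator on $W_{2g}$. For every unitary $u$ on $W_{2g}$, Eq. (6) gives $\|[u,UBU^\dagger]\|\le2\varepsilon(g)$. Averaging over $u$ with Haar measure, as in Ref. [14], places $UBU^\dagger$ within $2\varepsilon(g)$ of an operator supported outside $W_{2g}$. Since $\psi_0$ is a product state, $|\langle BO\rangle-\langle B\rangle\langle O\rangle|\le C\varepsilon(g)$. ∎

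## S2. Time evolution

Let $\mathbb E_{\rm out}$ average over those couplings $J$ whose sites all lie outside $W_g$. For $g=0$ it equals $\mathbb E_J$.

**Lemma 2.** *For $0\le g\le L/2-3$, we have $|\mathbb E_{\rm out}p_q(t)-p_q^g(t)|\le Ce^{-ct}$.*

*Proof.* Averaging the evolution over a coupling of variance $v$, with monomial $Z$, acts on operators as

$$O\mapsto\kappa O+(1-\kappa)\tfrac12(O+ZOZ),\qquad\kappa=e^{-2vt^2}.$$

These maps are commuting contractions. They also commute with multiplication by diagonal operators.

In Eq. (S3), replace $V_\theta$ by $\mathcal T_{W_{g'}}V_\theta$ with $g'=g+3+\lceil t\rceil$. The set $Y=W_{g'}\setminus W_g$ consists of intervals of at least three sites. It contains $O(t)$ nearest-neighbor and three-site monomials, each with $\kappa\le e^{-ct^2}$, and these generate all $\sigma_k^z$ with $k\in Y$. The product of their maps is therefore within $Cte^{-ct^2}$ of complete dephasing on $Y$.

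On the truncated operator, complete dephasing on $Y$ equals $\Delta_g$, and the remaining maps fix the result. The total error is at most $4\varepsilon(g')+Cte^{-ct^2}$. Since $\Delta_g(Q_q)$ commutes with all the averaged terms of $H'$, the claim follows. ∎

Now fix $g\ge1$ and write $z=(a,y)$, with $a$ on $W_g$ and $y$ outside. For an operator $O$ with $\Delta_g(O)=O$,

$$\langle e^{iH't}Oe^{-iH't}\rangle-\langle\Delta_0(O)\rangle=\sum_{a\ne b}\Theta^{ab},\tag{S8}$$

where

$$\Theta^{ab}=\sum_yF^{ab}(y)\,e^{it[E(a,y)-E(b,y)]},\qquad F^{ab}(y)=\phi(a,y)^*\langle a,y|O|b,y\rangle\,\phi(b,y).$$

There are at most $2^{4g}$ pairs $(a,b)$.

**Lemma 3.** *(a) If $|F^{ab}|\le G$ and $T\subset W_{r-g}\setminus W_g$, then*

$$\mathbb E_J|\Theta^{ab}|^2\le C\|G_T\|_2^2,$$

*where $C$ depends only on $\xi$. (Take $T=\emptyset$ if $r\le 2g$.)*

*(b) If $\|O\|\le1$, $r\ge g+3$, and $T\subset W_r\setminus W_g$, then*

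$$\mathbb E_J\Big|\sum_{a\ne b}\Theta^{ab}\Big|^2\ge c\,2^{-|W_r\setminus T|}\Big\|\sum_{a\ne b}F_T^{ab}\Big\|_2^2-Ce^{-ct^2},$$

*where $c,C$ depend only on $g$ and $\xi$.*

*Proof.* Decompose the energy difference as

$$E(a,y)-E(b,y)=\Omega(y)+\sum_{k\notin W_g}B_ky_k,\qquad B_k=\sum_{i\in W_g}(a_i-b_i)J_{ik}.\tag{S9}$$

The term $\Omega$ depends on $y$ only inside $W_{g+2}$ and is independent of the $B_k$. The $B_k$ are independent centered Gaussians. With $d_k=\max\{k,1-k\}$, their variances $v_k$ satisfy

$$4e^{-2(d_k+g)/\xi}\le v_k\le8g\,e^{-2(d_k-g)/\xi}.$$

Put $\kappa_k=e^{-2v_kt^2}$. We always have $t\ge e^{r/\xi}$, and $t\le e^{(r+1)/\xi}$ if any site lies outside $W_r$. Hence

$$\kappa_k\le\exp\big[-8e^{2(r-g-d_k)/\xi}\big],\qquad-\ln\kappa_k\le16g\,e^{2(r+1+g-d_k)/\xi}\ \text{ if }d_k>r.\tag{S10}$$

Let $R$ be a random set containing each $k\notin W_g$ independently with probability $1-\kappa_k$. Averaging $e^{it\sum_kB_k(y_k-y_k')}$ gives $\prod_{k:\,y_k\ne y_k'}\kappa_k$. This is the probability that $y$ and $y'$ agree on $R$. We obtain the exact identity

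$$\mathbb E_J|\Theta^{ab}|^2=\mathbb E_J\mathbb E_R\,\big\|(e^{it\Omega}F^{ab})_R\big\|_2^2.\tag{S11}$$

(a) By Eq. (S1), the squared norm in Eq. (S11) is at most

$$\|G_R\|_2^2\le\|G_{R\cap T}\|_2^2\le2^{|T\setminus R|}\|G_T\|_2^2.$$

By Eq. (S10), $\mathbb E_R2^{|T\setminus R|}=\prod_{k\in T}(1+\kappa_k)\le C$.

(b) Let $R_0=W_r\setminus W_g$. The event $R=R_0$ has probability $\prod_{k\in R_0}(1-\kappa_k)\prod_{k\notin W_r}\kappa_k$, which is at least $c$ by Eq. (S10). On this event the phase $e^{it\Omega}$ does not affect the norm in Eq. (S11). Therefore

$$\mathbb E_J|\Theta^{ab}|^2\ge c\|F_{R_0}^{ab}\|_2^2\ge c\,2^{-|W_r\setminus T|}\|F_T^{ab}\|_2^2.$$

Summing over $(a,b)$ and using the Cauchy–Schwarz inequality gives the main term.

It remains to bound the cross terms. Let $z=(a,y)$ and $z'=(a',y')$. Suppose that every coupling supported in $W_{g+2}$ cancels from

$$E(a,y)-E(b,y)-E(a',y')+E(b',y').$$

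Let $I=\{i:a_i\ne b_i\}$ and $\varsigma=y_{g+1}y'_{g+1}$.

- The couplings $J_{i,g+1}$ force $a'$ and $b'$ to differ exactly on $I$, with $z'_i=\varsigma z_i$ there.
- The couplings $J_{ij}$ with $i\in I$ and $j\notin I$ then force $z'=\varsigma z$ on all of $W_{g+2}$.
- The three-site coupling whose right end is the leftmost site of $I$ forces $\varsigma^3=1$.

Thus $(a,b)=(a',b')$. For distinct pairs, some coupling in $W_{g+2}$ must survive with a nonzero integer coefficient, and the averaged phase has modulus at most $e^{-ct^2}$. Since $\sum_y|F^{ab}(y)|\le1$, the cross terms total at most $Ce^{-ct^2}$. ∎

## S3. Relation between $S_{\rm N}$ and the collision probability

We now prove Theorem 2. Let $D_{\rm KL}$ denote relative entropy.

### Upper bound

Take $1\le g\le g'$ and apply Eq. (S8) to $O=\Delta_g(Q_q)$. Positivity of $Q_q$ gives

$$|F^{ab}(y)|\le G^q(y):=\sum_{a'}P(a',y)\langle a',y|Q_q|a',y\rangle,\qquad\sum_yG^q(y)=\pi_q.$$

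This bound lets us treat arbitrarily small $\pi_q$. Indices with $\pi_q=0$ have $p_q^g=0$ and are omitted.

Let $T=W_{r-g}\setminus W_{3g'}$ and $e_q=\|G_T^q-\pi_qP_T\|_1$. Then $e_q\le2\pi_q$, and $e_q\le C\varepsilon(g')$ by Lemma 1(c) with $g_0=0$. With Lemma 1(b), this yields

$$\frac{\|G_T^q\|_2^2}{\pi_q}\le2\pi_q\,\mathcal C(T)+4e_q,\qquad\sum_qe_q\le C\sqrt{\varepsilon(g')}.$$

Also $\mathcal C(T)\le2^{8g'}\mathcal C_t$, because $|W_r\setminus T|\le2g+6g'$. Lemma 3(a) and the Cauchy–Schwarz inequality now give

$$\mathbb E_JD_{\rm KL}(p^g\|\pi)\le\mathbb E_J\sum_q\frac{(p_q^g-\pi_q)^2}{\pi_q}\le C\,2^{8g}\Big[2^{8g'}\mathcal C_t+\sqrt{\varepsilon(g')}\Big].$$

Next we use the identity

$$S(\pi)-S(p^g)=D_{\rm KL}(p^g\|\pi)+\sum_q(p_q^g-\pi_q)\ln\pi_q .$$

By Eq. (S6), $|\mathbb E_Jp_q^g-\pi_q|\le2^{4g}\pi_qe^{-ct^2}$. The mean of the last sum is thus at most $2^{4g}e^{-ct^2}S(\pi)$, which is at most $C2^{4g}\mathcal C_t$ by Eq. (S2). Replacing $p^g$ by $p$ through Lemma 1(a,b), we find

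$$\delta(t)\le C\Big[2^{8(g+g')}\mathcal C_t+2^{8g}\sqrt{\varepsilon(g')}+\varepsilon(g)^{1/4}\Big].\tag{S12}$$

For a circuit, $g=g'=D$ gives the upper bound in Eq. (7). For exponential tails, take $g'=\lceil(1+12\zeta)g\rceil$. Since $8\ln2<6$,

$$\delta(t)\le C\big[e^{12(1+6\zeta)g}\,\mathcal C_t+e^{-g/4\zeta}\big].$$

The choice $g=1+\lfloor(4\zeta/\gamma)\ln(1/\mathcal C_t)\rfloor$ bounds both terms by $C\mathcal C_t^{1/\gamma}$.

### Lower bound

Choose a fixed $g_0\ge1$ with $4\varepsilon(g_0)\le\mu/2$. In case (a) take $g_0=D$; in case (b) it can be chosen from $K,\zeta,\mu_0$ alone. Constants may now depend on $g_0$, and we assume $r\ge g_0+3$. Since $p_0(0)=1$, Lemma 1(a) gives

$$p_0^{g_0}(0)-\pi_0\ge\mu/2.\tag{S13}$$

Let $\hat p=\mathbb E_Jp(t)$. Lemmas 2 and 1(b) give $S(\hat p)=S(\pi)+O(e^{-ct})$. By Pinsker's and Jensen's inequalities,

$$S(\hat p)-\mathbb E_JS(p)=\mathbb E_JD_{\rm KL}(p\|\hat p)\ge2\,\mathbb E_J(p_0-\hat p_0)^2\ge2\,\mathbb E_J(\mathbb E_{\rm out}p_0-\hat p_0)^2,$$

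where $\mathbb E_{\rm out}$ refers to $W_{g_0}$. Using Lemma 2 again,

$$\delta(t)\ge2\,\mathbb E_J\big(p_0^{g_0}(t)-\pi_0\big)^2-Ce^{-ct}.$$

Apply Lemma 3(b) with the window $W_{g_0}$, the operator $O=\Delta_{g_0}(Q_0)$, and $T=W_r\setminus W_{3g}$, where $g\ge g_0$. Here

$$\sum_{a\ne b}F_T^{ab}(z_T)=\big\langle\Pi(z_T)\,[\Delta_{g_0}(Q_0)-\Delta_0(Q_0)]\big\rangle.$$

By Lemma 1(c), this function is within $C\varepsilon(g)$ of $[p_0^{g_0}(0)-\pi_0]P_T$ in the 1-norm, and hence in the 2-norm. With Eq. (S13) and $\mathcal C(T)\ge\mathcal C_t$, we get

$$\delta(t)\ge c\,2^{-6g}\Big[\tfrac\mu2\sqrt{\mathcal C_t}-C\varepsilon(g)\Big]_+^2-Ce^{-ct},\tag{S14}$$

where $[\cdot]_+$ is the positive part.

For a circuit, $g=D$ gives the lower bound in Eq. (7). For exponential tails, take $g=(\zeta/2)\ln(1/\mathcal C_t)+O(1)$ large enough that the bracket is at least $\mu_0\sqrt{\mathcal C_t}/4$. Then $2^{-6g}\ge c\,\mathcal C_t^{3\zeta}$. By Eq. (S2), the term $Ce^{-ct}$ can be absorbed once $r$, and hence $t$, is large. This proves Theorem 2. ∎

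## S4. Average over the circuit

We prove Theorem 1. Constants may now depend on all model parameters.

*Existence of $s$.* The marginal $P_X$ depends only on the gates inside $X^{+D}$, and these involve only the fields in $X^{+D}$. If $\operatorname{dist}(X,Y)>2D$, then $P_{X\cup Y}=P_XP_Y$, and the two factors are independent random functions.

Let $\mathcal Z_n=\overline{\mathcal C(\{1,\dots,n\})}$. The ensemble is invariant under translation by two sites. For even $m$ and $n$, compare an interval of length $m+n+2D$ with two of its subsets: its first $m+n$ sites, and the union of its first $m$ and last $n$ sites. Equation (S1) gives

$$4^{-D}\mathcal Z_m\mathcal Z_n\le\mathcal Z_{m+n}\le4^D\mathcal Z_m\mathcal Z_n.$$

Thus $\ln(4^D\mathcal Z_n)$ is subadditive and $\ln(4^{-D}\mathcal Z_n)$ is superadditive. By Fekete's lemma, the limit (3) exists along even $n$, and

$$4^{-D}e^{-sn}\le\mathcal Z_n\le4^De^{-sn}.$$

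Odd lengths, shifts by one site, and the $D$ sites next to each end of a finite chain cost only bounded factors, by Eq. (S1). Hence the full limit exists, $s\le\ln2$, and

$$\overline{\mathcal C_t}\asymp e^{-2sr}\asymp t^{-\alpha}+e^{-sL}.\tag{S15}$$

*Independence of $L$.* By Eqs. (S3) and (S4),

$$\pi_q=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta q}\langle V_\theta^\dagger\Delta_0(V_\theta)\rangle.$$

Write $U=(U_A\otimes U_{\bar A})V$, where $V$ collects the gates on the central bond and all gates in their causal past. Then $V$ is supported on $W_D$, and $V_\theta=e^{-i\theta N_A}V^\dagger e^{i\theta N_A}V$. So $\pi$ depends only on the gates in $W_{2D}$, and its law is the same for all $L\ge4D$.

*Nondegeneracy.* Consider the parameter point at which all gates are the identity except one on the central bond, which mixes $|10\rangle$ and $|01\rangle$ equally. There $\mu=1/2$ and $\mathcal C(\{1\})=1/2$. Both quantities depend continuously on finitely many Gaussian parameters, so $\overline{\mu^2}>0$ and $\mathcal Z_1<1$. Keeping one site in every $2D+2$ gives $\mathcal Z_n\le\mathcal Z_1^{\lfloor n/(2D+2)\rfloor}$. Hence $s>0$.

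*Conclusion.* Let $T=W_r\setminus W_{3D}$. Then $\mathcal C(T)$ is independent of $\mu$, and $\mathcal C_t\le\mathcal C(T)\le2^{6D}\mathcal C_t$. Therefore

$$\overline{\mu^2\mathcal C_t}\ge2^{-6D}\,\overline{\mu^2}\;\overline{\mathcal C_t}.$$

Averaging Eq. (7), using Eq. (S15), and absorbing $Ce^{-ct}$ at large $t$ proves Eq. (4). ∎

## S5. Quasiparticle width

We prove the last statement of Theorem 1. For a circuit, $V_\theta$ is a trigonometric polynomial of degree at most $D$. Equations (S3) and (S4) then show that $p_q(t)=0$ for $|q|>2D$. The same holds for the charge $q_i$ gained by the left side of any cut $(i,i+1)$.

The particle that starts at site $0$ has $x>i$ exactly when $q_i<-\lfloor i/2\rfloor$. Hence $|x|\le4D$. Its first two moments, $x_1(t)$ and $x_2(t)$, are fixed affine combinations of boundedly many charge probabilities at the cuts $-4D\le i<4D$.

The operators $V_\theta$ for these cuts are all supported in $W_{5D}$. Both moments therefore have the expansion (S8) with $g=5D$, $\|O\|\le C$, and $|F^{ab}|\le CP_{\Lambda\setminus W_{5D}}$. Their time averages $x_1^\infty$ and $x_2^\infty$ depend only on the gates in $W_{6D}$. By Eq. (S6),

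$$\mathbb E_J\sigma_x^2(t)=x_2^\infty-(x_1^\infty)^2-\mathbb E_J\big(x_1(t)-x_1^\infty\big)^2+O(e^{-ct^2}).\tag{S16}$$

The proof of Lemma 1(c) applies to each of these cuts with $g=5D$ and no error. Since $x_1(0)=0$, the coefficients for $x_1$ obey $\sum_{a\ne b}F_T^{ab}=-x_1^\infty P_T$ on $T=W_r\setminus W_{15D}$. The two parts of Lemma 3 give

$$c\,(x_1^\infty)^2\,\mathcal C_t-Ce^{-ct^2}\le\mathbb E_J\big(x_1(t)-x_1^\infty\big)^2\le C\,\mathcal C_t.$$

The variable $x_1^\infty$ is independent of $\mathcal C(T)$, and it equals $1/2$ at the parameter point used in Sec. S4. Averaging Eq. (S16) as in that section proves the claim, with $\sigma_*^2=\overline{x_2^\infty-(x_1^\infty)^2}$. ∎

## S6. Weak mixing

We prove Theorem 3. Before averaging over gates, $O(f^k)$ means a bound by $f^k$ times a polynomial in the moduli of boundedly many Gaussian gate parameters. Such bounds are uniform in $t$, $L$, $h$, and $J$, and can be averaged.

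Let $\eta_k=fw_k\sum\omega$, where the sum runs over the $d_u$ gates on bond $(k,k+1)$. Since $h_k-h_{k+1}$ has variance two, $\overline{w_k^2}=e^{16}\operatorname{erfc}(4)$. Thus

$$\rho:=\overline{|\eta_k|^2}=2e^{16}\operatorname{erfc}(4)\,d_uf^2.$$

### Statistics of the ℓ-bits

We need a quantitative version of a standard estimate for rare events with finite-range dependence [15].

**Lemma 4.** *Let $I_k\in\{0,1\}$ be random variables such that subfamilies at distance greater than a fixed $m$ are independent. Suppose that, uniformly in $k$,*

- *$\Pr(I_k=1)=O(f^2)$,*
- *$\Pr(I_{k-1}=0,\,I_k=1)=\nu+O(f^3)$,*
- *$\Pr(I_j=I_k=1)=O(f^4)$ for $2\le k-j\le m+1$.*

*Then $a_n=\Pr(I_1=\dots=I_n=0)$ equals $\exp[-n(\nu+O(f^3))+O(f^2)]$.*

*Proof.* Set $a_n=1$ for $n\le0$. Independence gives $0\le a_{k-1}-a_k\le Cf^2a_{k-m-1}$. For small $f$, induction gives $a_k\ge(1-2Cf^2)a_{k-1}$. Hence $a_{k-j}=a_{k-1}(1+O(f^2))$ for $1\le j\le2m+2$.

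For $k\ge2$, drop the conditions on $I_{k-m-1},\dots,I_{k-2}$ from the event $\{I_1=\dots=I_{k-1}=0,\ I_k=1\}$. Independence and a union bound give

$$a_{k-1}-a_k=(\nu+O(f^3))\,a_{k-m-2}+O(f^4)\,a_{k-2m-2}.$$

So $a_k/a_{k-1}=1-\nu+O(f^3)$, and the claim follows by multiplication. ∎

Let $z^0$ be the Néel configuration. Expand the gates that influence a bounded set of sites. An exchange on the single bond $(k,k+1)$ has probability $|\eta_k|^2+O(f^3)$. Configurations that need two or more exchanges have probability $O(f^4)$.

After disorder averaging, Lemma 4 therefore applies with $m=2D$ in two cases:

- to $I_k=\mathbf 1[z_k\ne z_k^0]$, with $\nu=\rho$;
- to $I_k=\mathbf 1[z_k\ne z_k']$, where $z,z'$ are two samples from the same circuit, with $\nu=2\rho$.

The second case gives $s=2\rho+O(f^3)$, which is Eq. (9). Adding or removing one site changes either probability by $O(f^2)$, so the ends of a finite chain are harmless. Uniformly in $r$ and $L$,

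$$\overline{P_{W_r}(z^0)}=e^{-2\rho r}+O(f),\qquad\overline{\mathcal C(W_r)}=e^{-4\rho r}+O(f).\tag{S17}$$

### Expansion of the entropy

Take $V=1-i\mathcal K+O(f^2)$ from Sec. S4, where $\mathcal K$ is the sum of its gate generators. The vector $V\phi$ has $N_A=N_0$. For $q\ne0$, it follows that $p_q(t)$ is the squared norm of the component of $[V,e^{-iH't}]\phi$ with $N_A=N_0+q$.

Up to a vector of norm $O(f)$, the state $\phi$ has $N_A=N_0$ and occupations $10$ on the central bond. At first order, only the hopping term of $\mathcal K$ from site $0$ to site $1$ contributes. Thus

$$p_{-1}(t)=\beta\chi+O(f^3),\qquad p_q(t)=O(f^4)\quad(q\ne0,-1),$$

where

$$\beta=2|\eta_0|^2,\qquad\chi=1-\operatorname{Re}\Gamma,\qquad\Gamma=\sum_yP_{\Lambda\setminus W_1}(y)\,e^{it[E(10,y)-E(01,y)]}.$$

Time averaging gives the same formulas for $\pi$, with $\chi=1$. Only $|q|\le2D$ occurs, and $-p_0\ln p_0=1-p_0+O(f^4)$. By Eq. (S7),

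$$S(\pi)-S_{\rm N}(t)=\beta\,\chi\ln\chi+\beta(1-\ln\beta)(1-\chi)+O(f^{9/4}).$$

By Eq. (S6), the second term has mean $O(f^2\ln(1/f)\,e^{-ct^2})$. For $t\ge\ln(1/f)$ we obtain

$$S_*-\overline{S_{\rm N}}(t)=\overline{\beta\,\chi\ln\chi}+o(f^2).\tag{S18}$$

### The oscillation amplitude

Let $y^0$ be the Néel pattern outside $W_1$, and let $\vartheta=t[E(10,y^0)-E(01,y^0)]$. In Eq. (S9), $\Omega(y)=\Omega(y^0)$ except with probability $O(f^2)$. Therefore

$$\Gamma=e^{i\vartheta}\Gamma'+O(f^2),\qquad\Gamma'=\sum_yP_{\Lambda\setminus W_1}(y)\,e^{it\sum_kB_k(y_k-y_k^0)}.$$

The random set $R$ of Lemma 3 gives

$$\mathbb E_J\Gamma'=\mathbb E_RP_R(z^0),\qquad\mathbb E_J|\Gamma'|^2=\mathbb E_R\,\mathcal C(R).$$

This set is independent of the circuit. By Eq. (S10), its symmetric difference with $W_r$ has bounded mean size. Replacing $R$ by $W_r$ thus changes the disorder averages by $O(f^2)$, and Eq. (S17) implies

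$$\overline{|\Gamma'-e^{-2\rho r}|^2}=O(f).$$

The function $\chi\ln\chi$ is bounded and uniformly continuous on $[0,2]$, and $\beta/f^2$ has a bounded second moment. In Eq. (S18) we may therefore replace $\chi$ by $1-\sqrt u\cos\vartheta$, with $u=e^{-4\rho r}$, at a cost of $o(f^2)$.

Given the circuit and the fields, $\vartheta$ is Gaussian with variance at least $ct^2$. Its law modulo $2\pi$ tends uniformly to the flat distribution. Since $\overline\beta=2\rho$,

$$S_*-\overline{S_{\rm N}}(t)=2\rho\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,(1-\sqrt u\cos\vartheta)\ln(1-\sqrt u\cos\vartheta)+o(f^2).$$

To evaluate the integral, put $b=(1-\sqrt{1-u})/\sqrt u$. Then

$$\ln(1-\sqrt u\cos\vartheta)=-\ln(1+b^2)-2\sum_{n\ge1}\frac{b^n}n\cos n\vartheta,$$

and the integral equals $b\sqrt u-\ln(1+b^2)=\Phi(u)$.

Finally, $2\rho=s+O(f^3)$, and $u=\max\{t^{-\alpha},e^{-sL}\}+o(1)$ uniformly in $t$ and $L$. Since $\Phi$ is continuous on $[0,1]$, Eq. (10) follows. ∎
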